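# A short proof of Gerth's conjecture for cyclic fields of odd prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, unconditional proof of the theorem of Koymans and Pagano on the distribution of $l^\infty$-class groups of cyclic fields of odd prime degree $l$. We write Frobenius elements as random words in inertia elements. Genus theory turns these words into an explicit presentation matrix. The higher digits of this matrix are then controlled by Cauchy–Schwarz and Chebotarev's theorem. The error term is $O(1/\log\log N)$ in total variation.

## 1. Introduction

Fix an odd prime $l$ and a primitive $l$-th root of unity $\zeta$. Put $R=\mathbb Z_l[\zeta]$ and $\pi=\zeta-1$, so that $R/\pi=\mathbb F_l$. If $K/\mathbb Q$ is cyclic of degree $l$, then $C_K=\mathrm{Cl}(K)[l^\infty]$ is an $R$-module, with $\zeta$ acting as a generator of $\mathrm{Gal}(K/\mathbb Q)$. Its isomorphism class does not depend on the generator. Let $\mathcal F(N)$ be the set of such fields with $\mathrm{rad}(D_K)\le N$. For a finite $R$-module $A$ put
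$$\mu(A)=\frac{\prod_{i\ge2}(1-l^{-i})}{|A|\,|\mathrm{Aut}_R(A)|}.$$

**Theorem 1.** *As $N\to\infty$,*
$$\sum_A\left|\frac{\#\{K\in\mathcal F(N):\pi C_K\cong A\}}{\#\mathcal F(N)}-\mu(A)\right|\ll_l\frac1{\log\log N},$$
*where $A$ runs over the isomorphism classes of finite $R$-modules.*

Write $\mathrm{rk}_kA=\dim_{\mathbb F_l}\pi^{k-1}A/\pi^kA$. Let $P(j\mid n)$ be the probability that a uniform $(n+1)\times n$ matrix over $\mathbb F_l$ has rank $n-j$.

**Corollary 2.** *Let $\mathcal N(n_2,\dots,n_k)$ count the $K\in\mathcal F(N)$ with $\mathrm{rk}_iC_K=n_i$ for $2\le i\le k$. Uniformly in $k\ge2$ and $n_2\ge\dots\ge n_{k+1}\ge0$,*
$$\mathcal N(n_2,\dots,n_{k+1})=P(n_{k+1}\mid n_k)\,\mathcal N(n_2,\dots,n_k)+O_l(N/\log\log N).$$

### Previous work

The limit law is Gerth's extension of the Cohen–Lenstra heuristics. Klys [Kl] found the distribution of $\mathrm{rk}_2C_K$ under GRH, and unconditionally for $l=3$. Adapting Smith's method [S1], Koymans and Pagano proved the full limit law under GRH [KP, Theorem 1.1]. They also proved Corollary 2 under GRH, with saving $(\log\log N)^{-c/(k^2(l^2+l)^k)}$ [KP, Theorem 1.2]. Smith [S2, Theorem 1.12], [S3] later proved the limit law unconditionally, for fields ordered by discriminant and over more general base fields.

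These proofs compare higher Artin or Cassels–Tate pairings across a grid of fields. They construct auxiliary fields governing certain sums of pairings, and they need a combinatorial argument to pass from those sums to equidistribution.

More recently, Koymans and Smith [KS] and Koymans, Pagano and Shusterman [KPS] used repeated Cauchy–Schwarz in related problems. The latter paper credits Smith with the higher-dimensional form of this technique. It obtains a saving of a power of the logarithm in a function field problem, and it still relies on expansion maps and reflection principles.

### What is new

The main contribution is the proof. It recovers both theorems of [KP] without GRH and with a better error term. It uses no higher pairings, reflection principles, governing expansions, additive systems, Ramsey theory or induction on the level. Two observations replace them.

1. Write each Frobenius element as a word in inertia elements, **in any way at all**. Genus theory and Nakayama's lemma then give an explicit matrix with cokernel $\pi C_K$ (Proposition 3). One formula serves every field in the family, with no side conditions.
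2. Choose the words **at random**. For a fixed homomorphism from words onto a small $l$-group, involving only a few small primes, the word of a large prime then has an almost uniform image (Lemma 6). Chebotarev's theorem handles the quotient that comes from a number field, and the random choice handles the kernel. We never need to know which quotient that is, so we never construct a governing field.

Several ideas are borrowed. Writing Frobenius elements in terms of inertia generators goes back to Fröhlich and Koch. The use of Fox derivatives and Milnor numbers to describe class groups comes from arithmetic topology [Mo], [HMM]. Boxes of primes, and the choice of indices in §6, follow Smith [S1]. For Cauchy–Schwarz in this setting see [KS], [KPS]. The matrix model is that of Friedman and Washington [FW]. No result of these papers is assumed.

### Classical inputs

Besides class field theory and Mertens' theorem for progressions, we use the three facts below. Write $\mathbf e(a)=\zeta^a\in\mathbb C$ for $a\in\mathbb F_l$, and $\mathrm{Nm}$ for the norm of an ideal of $\mathbb Z[\zeta]$. All constants may depend on $l$.

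**(I) Ideal sums** (Weber; Landau [La]). There are $\kappa_0>0$ and $0<\delta<1/2$ such that $\mathbb Z[\zeta]$ has $\kappa_0x+O(x^{1-\delta})$ ideals of norm at most $x$, and
$$\sum_{\mathrm{Nm}\,\mathfrak a\le x}\xi(\mathfrak a)\ll \mathrm{Nm}(\mathfrak f)\,x^{1-\delta}$$
for every nonprincipal ray class character $\xi$ modulo $\mathfrak f$.

**(II) Chebotarev's theorem** ([LO, Theorem 1.3]). Let $E\supseteq\mathbb Q(\zeta)$ be Galois over $\mathbb Q$ of degree $n_E$, and suppose $\log x\ge10n_E(\log|D_E|)^2$. The number of unramified primes of $\mathbb Q(\zeta)$ with norm at most $x$ and Frobenius class $\mathcal C$ is
$$\frac{|\mathcal C|}{[E:\mathbb Q(\zeta)]}\mathrm{Li}(x)+O\!\left(x^\beta+x\exp\!\big(-c\sqrt{(\log x)/n_E}\big)\right).$$
The term $x^\beta$ is present only if the zeta function of $E$ has an exceptional zero $\beta$. By Stark [St, Lemma 3 and Theorem 3], $\beta$ is then a zero of the zeta function of a quadratic subfield of $E$. Also
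$$\log|D_E|\le n_E\Big(\log n_E+\sum_{p\mid D_E}\log p\Big)$$
by [Se, Proposition 6].

**(III) The box inequality** (one Cauchy–Schwarz in each variable; see [GT, Appendix B]). Let $g:\prod_{t\in I}Y_t\to\mathbb F_l$ be a function on a finite product. For $t\in I$, let $f_t$ be a complex function on the product that is independent of the $t$-th coordinate, with $|f_t|\le1$. Then
$$\Big|\mathbb E_y\,\mathbf e(g(y))\prod_{t\in I}f_t(y)\Big|^{2^{|I|}}\le\mathbb E_{y^0,y^1}\,\mathbf e\Big(\sum_{\epsilon\in\{0,1\}^I}(-1)^{|\epsilon|}g\big((y_t^{\epsilon_t})_t\big)\Big).$$

### Conventions

Two laws are *within* $\varepsilon$ if their total variation distance is at most $\varepsilon$. The cokernel of a matrix is the quotient by the span of its rows. Throughout, $N$ is large in terms of $l$, and
$$\lambda=\lfloor(\log N)^{1/11}\rfloor,\qquad L=\log\lambda\asymp\log\log N,\qquad z_a=\exp(\lambda^a).$$
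We let $m$ be the least integer with $l^m\ge\sqrt L$.

We count fields through their characters $\chi:G_{\mathbb Q}\to\mathbb F_l$. We also view these as additively written Dirichlet characters, so $\chi(p)=\chi(\mathrm{Frob}_p)$. Let $K_\chi$ be the field of $\chi$, and let $\mathrm{rad}\,\chi$ be the product of its ramified primes.

A *prime character* is a character ramified at exactly one prime $p$. There are $l-1$ of them for each $p\equiv0,1\pmod l$, and none for other $p$. Every character is uniquely a sum of prime characters at distinct primes.

Let $\mathcal X$ be the set of nonzero $\chi$ with $\mathrm{rad}\,\chi\le N$. The map $\mathcal X\to\mathcal F(N)$ is $(l-1)$-to-one, so we may average over $\mathcal X$.

## 2. The class group as a cokernel

Let $\mathcal P$ be the set of primes $p\le N$ with $p\equiv0,1\pmod l$. Let $\Omega$ be the compositum of the Hilbert $l$-class fields of all $K\in\mathcal F(N)$. Then $\mathcal G=\mathrm{Gal}(\Omega/\mathbb Q)$ is a finite $l$-group.

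For each $p\in\mathcal P$ choose a prime of $\Omega$ above $p$. At that prime choose a Frobenius element $\phi_p$, and an inertia element $\sigma_p$ on which the prime characters at $p$ are nonzero. For $p\ne l$ the inertia group is cyclic, so $\sigma_p$ generates it. No nonzero homomorphism $\mathcal G\to\mathbb F_l$ kills every $\sigma_p$. Hence the $\sigma_p$ generate $\mathcal G$.

Consider words, without inverses, in letters $x_p$ for $p\in\mathcal P$. Let $\theta$ be the evaluation map $x_p\mapsto\sigma_p$. For each $p$ choose a word $w(p)$ with $\theta(w(p))=\phi_p$. We call the whole collection $(\sigma_p,\phi_p,w(p))_{p\in\mathcal P}$ a *marking*.

For a word $w$, let $w_\nu$ be its $\nu$-th letter and $w_{<\nu}$ the word formed by the earlier letters. Write $\chi(w)$ for $\chi(\theta(w))$. For $a\in\mathbb F_l$ put $[a]=(\zeta^a-1)/\pi\in R$. Then $[a]\equiv a\pmod\pi$ and $[a+b]=[a]+\zeta^a[b]$.

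Let $\chi=\chi_1+\dots+\chi_r\in\mathcal X$, where $\chi_j$ is a prime character at $p_j$ and $p_1<\dots<p_r$. For $1\le i,j\le r$ define
$$D_j(w)=\sum_\nu[\chi_j(w_\nu)]\,\zeta^{\chi(w_{<\nu})},\qquad M_{ij}=D_j(w(p_i))\ \ (j\ne i),\qquad M_{ii}=-\sum_{j\ne i}M_{ij}.\tag{1}$$
Let $M$ be the $r\times(r-1)$ matrix obtained from $(M_{ij})$ by deleting the last column. Modulo $\pi$ we recover the Rédei matrix:
$$M_{ij}\equiv\chi_j(p_i)\pmod\pi\qquad(i\ne j).\tag{2}$$

**Proposition 3.** *For every marking, $\operatorname{coker}M\cong\pi C_{K_\chi}$.*

*Proof.* Write $K=K_\chi$ and $C=C_K$. Let $H$ be the Hilbert $l$-class field of $K$, and identify $C$ with $\mathrm{Gal}(H/K)$. In $G=\mathrm{Gal}(H/\mathbb Q)$ the chosen inertia group at $p_j$ has order $l$. Let $\tau_j$ be its generator with $\chi(\tau_j)=1$. Then $G=C\rtimes\langle\tau_r\rangle$, which we write as pairs with
$$(c,a)(c',a')=(c+\zeta^ac',a+a').$$
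Thus $\tau_j=(c_j,1)$ with $c_r=0$, and $\tau_j^a=([a]c_j,a)$.

A letter $x$ maps to $(\sum_j[\chi_j(x)]c_j,\chi(x))\in G$. Hence a word $w$ maps to $(\sum_jD_j(w)c_j,\chi(w))$. In particular, $c_1,\dots,c_{r-1}$ generate $C$. Write $C=R^{r-1}/\Lambda$ accordingly.

Each $\chi_j$ factors through $G$, because $KK_{\chi_j}/K$ is unramified. It therefore induces an $R$-linear map $C\to R/\pi$. For $i,j<r$ we have $\chi_j(c_i)=\chi_j(\tau_i\tau_r^{-1})=\delta_{ij}$. It follows that $\Lambda\subseteq\pi R^{r-1}$. So $\Lambda=\pi\Lambda'$ with $\Lambda'\subseteq R^{r-1}$, and
$$C[\pi]=\Lambda'/\pi\Lambda'.$$

Let $\mathfrak P_i$ be the prime of $K$ above $p_i$. Its Artin symbol is $\phi_{p_i}\tau_i^{-a}$, where $a=\chi(\phi_{p_i})$. Telescoping gives $\sum_jD_j(w)=[\chi(w)]$. The Artin symbol is therefore
$$\sum_jD_j(w(p_i))c_j-[a]c_i=\sum_{j<r}M_{ij}c_j.$$
So the rows of $M$ lift the classes of the $\mathfrak P_i$.

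These classes generate $C[\pi]$, by the usual argument of genus theory. They are Galois invariant. Conversely, let $\tau$ generate $\mathrm{Gal}(K/\mathbb Q)$ and suppose $\mathfrak a^{\tau-1}=(\alpha)$. Since $l$ is odd, we may choose the sign of $\alpha$ so that its norm is $1$. By Hilbert 90, $\alpha=\gamma^{\tau-1}$ for some $\gamma$. Then $\gamma^{-1}\mathfrak a$ is an invariant ideal, hence a product of ramified primes and a rational ideal.

The rows of $M$ thus lie in $\Lambda'$ and generate $\Lambda'/\pi\Lambda'$. By Nakayama's lemma they generate $\Lambda'$. Hence $\operatorname{coker}M=C/C[\pi]\cong\pi C$. ∎

## 3. Boxes

Partition the prime characters into *cells*. Each prime character at a prime $p\le z_1$ forms a cell by itself. For each integer $h\ge\lambda^2$, the prime characters with $e^{h/\lambda}<p\le e^{(h+1)/\lambda}$ form an *interval cell*. Each of $z_1,z_2,\dots$ is an endpoint of these intervals.

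A *box* is a product $X=X_1\times\dots\times X_r$ of cells, where the primes of $X_t$ are smaller than those of $X_{t+1}$. We identify $(\chi_1,\dots,\chi_r)$ with $\sum_t\chi_t$. Distinct boxes are then disjoint sets of characters. Put
$$s=\#\{t:p_t\le z_3\},\qquad J_1=\{t:z_3<p_t\le z_4\},\qquad J_2=\{t<r:p_t>z_9\}.$$
These depend only on $X$. Call $X$ *good* if $X\subseteq\mathcal X$ and
$$9L\le r\le L^2,\qquad s\le4L,\qquad|J_1|,|J_2|\ge L/2.\tag{3}$$

**Lemma 4.** *We have $|\mathcal X|\asymp N$, and good boxes cover all but a proportion $O(1/L)$ of $\mathcal X$.*

*Proof.* Let $d$ be a product of at most two distinct primes of $\mathcal P$. Then
$$\sum_{\chi:\ d\mid\mathrm{rad}\,\chi}(\mathrm{rad}\,\chi)^{-u}=\prod_{p\mid d}\frac{l-1}{p^u}\prod_{\substack{p\equiv0,1\ (l)\\p\nmid d}}\Big(1+\frac{l-1}{p^u}\Big).$$
This is the zeta function of $\mathbb Q(\zeta)$ times a Dirichlet series $\sum a_bb^{-u}$ with $\sum|a_b|b^{\delta-1}\ll1$, uniformly in $d$. Convolving with (I) gives
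$$\#\{\chi:\mathrm{rad}\,\chi\le x,\ d\mid\mathrm{rad}\,\chi\}=\kappa x\prod_{p\mid d}g(p)+O(x^{1-\delta}),\qquad g(p)=\frac{l-1}{p+l-1},\tag{4}$$
with $\kappa>0$. The count is also $O(x/d)$, as one sees by removing the components at $d$.

Choose $\chi\in\mathcal X$ uniformly. By (4), the number of its ramified primes in any subset of $\mathcal P$ below $z_{10}=N^{o(1)}$ has mean $\sum g(p)+o(1)$ and variance $O(L)$. By Mertens' theorem, $\sum_{p\in\mathcal P,\,p\le z_a}g(p)=aL+O(1)$ for $1\le a\le10$. Chebyshev's inequality now gives all of (3) except $r\le L^2$, with probability $1-O(1/L)$. The remaining inequality holds with probability $1-O(1/L)$ by Markov's inequality, since $\mathbb E\,r\ll\sum_{p\le N}1/p\ll L$.

The probability that two ramified primes lie in the same interval is
$$\ll\sum_{p\le N}\ \sum_{p<q\le e^{1/\lambda}p}\frac1{pq}\ll \frac L\lambda.$$
By (4), the probability that $\mathrm{rad}\,\chi>Ne^{-L^2/\lambda}$ is $O(L^2/\lambda)$. Outside all these events, $\chi$ lies in a good box. ∎

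**From now on fix a good box $X$, and choose $\chi\in X$ uniformly.** Its coordinates $\chi_t$ are independent. It suffices to show that the law of $\operatorname{coker}M$ is within $O(1/L)$ of $\mu$, uniformly in $X$.

The rule $\mathbf e(\chi_{\mathfrak p}(a))=(a/\mathfrak p)_l$, with the $l$-th power residue symbol on the right, identifies an interval cell with the set of degree one primes $\mathfrak p$ of $\mathbb Z[\zeta]$ whose norms lie in the interval. Let $Y$ be an interval cell of $X$ with right endpoint $y$. The increment of $\mathrm{Li}$ over the interval is $\gg y\lambda^{-12}$. So (II), with $E=\mathbb Q(\zeta)$, gives
$$|Y|\gg y\lambda^{-12}\gg e^{\lambda/2}.\tag{5}$$

**Lemma 5.** *Let $a\in\{1,4\}$, and let $Y$ be a cell of $X$ above $z_{2a+1}$. Let $E\supseteq\mathbb Q(\zeta)$ be Galois over $\mathbb Q$, with $[E:\mathbb Q(\zeta)]$ odd and at most $\lambda^{1/10}$. Suppose that at most $\lambda^{1/10}$ rational primes ramify in $E$, all of them at most $z_a$. Then the Frobenius class of a uniform $\mathfrak p\in Y$ is within $O(e^{-\lambda})$ of the class of a uniform element of $\mathrm{Gal}(E/\mathbb Q(\zeta))$.*

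*Proof.* We have $n_E(\log|D_E|)^2\ll\lambda^{2a+1/2}$, so (II) applies at both endpoints. The only quadratic subfield of $E$ is that of $\mathbb Q(\zeta)$, so $1-\beta\gg1$. The error for each class is therefore $O(y\exp(-\lambda^{1.4}))$. This also absorbs the primes of degree greater than one. Sum over the classes and use (5). ∎

## 4. The higher digits

Proposition 3 holds for every marking, so we may choose one at random, independently of $\chi$.

Let $F$ be the free group on the letters, modulo the intersection of all its normal subgroups of index at most $\max(|\mathcal G|,\lambda)$. This is a finite group. Any assignment of the letters to elements of $\mathcal G$, or of a group of order at most $\lambda$, extends to a homomorphism on $F$. Fix a word representing each element of $F$.

Start from a fixed choice of the pairs $(\sigma_p,\phi_p)$, and define a *random marking* in two steps.

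1. Conjugate each pair $(\sigma_p,\phi_p)$ by a uniform element $g_p\in\mathcal G$, independently for each $p$. The new $\sigma_p$ determine a surjection $\theta:F\to\mathcal G$.
2. Choose $w(p)$ uniformly in $\theta^{-1}(\phi_p)$, independently for each $p$.

The value of a character on a letter does not depend on these random choices.

**Lemma 6.** *Let $T\subseteq\mathcal P$ be a set of at most $2m$ primes, all at most $z_4$. Let $\rho:F\to\Gamma$ be a fixed surjection onto an $l$-group of order at most $\lambda^{1/10}$, with $\rho(x_q)=1$ for $q\notin T$. Let $f:\Gamma\to\mathbb C$ have mean zero and satisfy $|f|\le1$. Then for $i\in J_2$,*
$$\mathbb E_{\rm marking}\Big|\mathbb E_{\chi_i\in X_i}f\big(\rho(w(p_i))\big)\Big|^2\ll e^{-\lambda/2}.$$

*Proof.* Let $\Delta\subseteq\mathcal G\times\Gamma$ be the image of $(\theta,\rho)$. Let $\mathcal K$ be the normal closure in $\mathcal G$ of the $\sigma_q$ with $q\notin T$. It does not depend on the marking.

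The group $\Delta$ surjects onto $\mathcal G$ and contains $(\sigma_q,1)$ for $q\notin T$. So it contains $\mathcal K\times1$. Hence $\Delta$ is generated by $\mathcal K\times1$ and the elements $(\sigma_q,\rho(x_q))$ with $q\in T$. In particular, $\Delta$ depends only on $(g_q)_{q\in T}$. Condition on these elements.

Define the normal subgroup $\Gamma_0$ of $\Gamma$ by $1\times\Gamma_0=\Delta\cap(1\times\Gamma)$. Then $\Delta/(1\times\Gamma_0)$ is the graph of a surjection $\bar\rho:\mathcal G\to\Gamma/\Gamma_0$. Since $\bar\rho$ kills $\mathcal K$, it cuts out a field $E_0$ unramified outside $T\cup\{l\}$.

Given all the $g_p$, the elements $\rho(w(p))$ are independent and uniform in the cosets $\bar\rho(\phi_p)$. Now average over the $g_p$ with $p\notin T$. For these $p$ the elements $\rho(w(p))$ remain independent. Each is now uniform in the preimage in $\Gamma$ of the Frobenius class of $p$ in $\Gamma/\Gamma_0$.

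The mean of $f(\rho(w(p)))$ is therefore $\bar f(\mathrm{Frob}_p)$, where $\bar f$ is a class function on $\Gamma/\Gamma_0$ of mean zero with $|\bar f|\le1$. Expanding the square, the conditional expectation is
$$\big|\mathbb E_{\chi_i}\bar f(\mathrm{Frob}_{p_i})\big|^2+O(1/|X_i|).$$
Apply (5), and Lemma 5 with $a=4$ and $E=E_0(\zeta)$. ∎

The next proposition is the core of the proof.

**Proposition 7.** *Let $1\le k<m$. Take $i\in J_2$, $j\in J_1$, and a set $I_0\subseteq J_1\setminus\{j\}$ of size $k$. Put $I=I_0\cup\{i,j\}$. Let $\Phi$ be a complex function on $r\times(r-1)$ matrices over $R/\pi^{k+1}$, with $|\Phi|\le1$. Suppose that*
$$\Phi(M'+\pi^kB)=\Phi(M')\,\mathbf e(B_{ij})\tag{6}$$
*for all $M'$ and all matrices $B$ over $\mathbb F_l$ supported on $I\times I$. Then*
$$\big|\mathbb E_{\rm marking}\,\mathbb E_{\chi\in X}\,\Phi(M)\big|\le e^{-\sqrt\lambda}.$$

*Proof.* **Step 1: isolate the term involving every index of $I$.** Fix the marking. Take indices $i'\ne j'$, and put $w=w(p_{i'})$ and $I'=I\setminus\{i',j'\}$. By (1),
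$$M_{i'j'}=\sum_\nu[\chi_{j'}(w_\nu)]\prod_{t\notin I'}\zeta^{\chi_t(w_{<\nu})}\prod_{t\in I'}\big(1+\pi[\chi_t(w_{<\nu})]\big).$$
Expand the last product. A term that takes the summand $1$ at some $t\in I'$ does not depend on $\chi_t$.

The one remaining term is divisible by $\pi^{|I'|}$. It vanishes modulo $\pi^{k+1}$ unless $i',j'\in I$. In that case $|I'|=k$, and the term is congruent to
$$\pi^k\sum_\nu\chi_{j'}(w_\nu)\prod_{t\in I'}\chi_t(w_{<\nu}).$$
Each diagonal entry in (1) is minus the sum of the other entries of its row. We conclude that
$$M\equiv\sum_{t\in I}M^{(t)}+\pi^kB\pmod{\pi^{k+1}},$$
where $M^{(t)}$ does not depend on $\chi_t$, the matrix $B$ is supported on $I\times I$, and
$$B_{ij}=b\big(w(p_i);(\chi_t)_{t\in I\setminus\{i\}}\big),\qquad b(w;\eta):=\sum_\nu\eta_j(w_\nu)\prod_{t\in I_0}\eta_t(w_{<\nu}).$$

**Step 2: remove the other terms.** By (6), $\Phi(M)=\Phi(\sum_tM^{(t)})\,\mathbf e(B_{ij})$. Expand $\Phi$ in additive characters $\Psi$. There are at most $l^{mr^2}$ of them, and each coefficient has modulus at most $1$. Moreover $\Psi(\sum_tM^{(t)})=\prod_t\Psi(M^{(t)})$.

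Fix the coordinates outside $I$ and apply (III). The function $b(w;\eta)$ is linear in each $\eta_t$. Its alternating sum over a cube is therefore its value at the differences $\eta_t=\chi_t^0-\chi_t^1$. Averaging over markings and using Hölder's inequality, we get
$$|\mathbb E\,\Phi(M)|\le l^{mr^2}\,\Xi^{1/2^{k+2}},\qquad\Xi=\mathbb E_\eta\,\mathbb E_{\rm marking}\Big|\mathbb E_{\chi_i}\mathbf e\big(b(w(p_i);\eta)\big)\Big|^2.\tag{7}$$
Here $\chi_t^0,\chi_t^1\in X_t$ are independent and uniform for $t\in I\setminus\{i\}$.

**Step 3: bound $\Xi$.** By (5), every $\eta_t$ is nonzero except with probability $O(me^{-\lambda/2})$. Fix such an $\eta$.

Let $\Gamma$ be the wreath product $\mathbb F_l\wr\mathbb F_l^{I_0}$. Its elements are pairs $(\varphi,a)$ with $\varphi:\mathbb F_l^{I_0}\to\mathbb F_l$ and $a\in\mathbb F_l^{I_0}$, and
$$(\varphi,a)(\varphi',a')=(\varphi+\varphi'(\cdot-a),\,a+a').$$
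Its order is $l^{l^k+k}=e^{O(\sqrt L)}\le\lambda^{1/10}$.

Write $\eta_*=(\eta_t)_{t\in I_0}$, and let $\mathbf 1_a$ be the indicator function of $a$. Define $\rho:F\to\Gamma$ on letters by $\rho(x)=(\eta_j(x)\mathbf 1_0,\eta_*(x))$. Then
$$\rho(w)=\Big(\sum_\nu\eta_j(w_\nu)\mathbf 1_{\eta_*(w_{<\nu})},\ \eta_*(w)\Big).$$
Consequently $\mathbf e(b(w;\eta))=f(\rho(w))$, where
$$f(\varphi,a)=\mathbf e\Big(\sum_{v\in\mathbb F_l^{I_0}}\varphi(v)\prod_{t\in I_0}v_t\Big).$$
The exponent is a nonzero linear form in $\varphi$, so $f$ has mean zero.

The $\eta_t$ are nonzero and are supported on disjoint sets of letters. So the image of $\rho$ contains $(\mathbf 1_0,0)$ and every $(0,a)$, and $\rho$ is onto. It kills all letters except those of at most $2(k+1)\le2m$ primes, each at most $z_4$. Lemma 6 applies and gives $\Xi\ll me^{-\lambda/2}$.

Finally, $2^{k+2}\ll\sqrt L$ and $mr^2\le L^5$. Since $L=\log\lambda$, the result follows from (7). ∎

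## 5. The Rédei matrix

By (2), $\bar M=M\bmod\pi$ does not depend on the marking. Call its upper left $s\times s$ block the *corner*.

**Lemma 8.** *The law of $\bar M$ is within $O(1/L)$ of a law in which the entries outside the corner are uniform, independent of each other, and independent of the corner.*

*Proof.* Let $a_{ij}\in\{0,\dots,l-1\}$ for distinct $i,j\le r$. Suppose $a_{ij}\ne0$ for some pair with $\max(i,j)>s$. We claim that
$$\mathbb E_{\chi\in X}\,\mathbf e\Big(\sum_{i\ne j}a_{ij}\chi_j(p_i)\Big)\ll e^{-c\lambda}\tag{8}$$
for some $c=c(l)>0$.

Assume (8). By Fourier inversion, we may replace the $\chi_j(p_i)$ with $\max(i,j)>s$ by new independent uniform variables. The cost in total variation is $O(l^{r^2}e^{-c\lambda})$. In each row $i<r$, the entry in the deleted column then makes the diagonal entry uniform and independent of the other retained entries. This gives the lemma.

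To prove (8), take a character $\psi:G_{\mathbb Q}\to\mathbb F_l$ and an integer $d\ge1$. Put
$$\xi_{\psi,d}(\mathfrak a)=\mathbf e(\psi(\mathrm{Nm}\,\mathfrak a))\,(d/\mathfrak a)_l$$
for ideals $\mathfrak a$ prime to $ld\,\mathrm{rad}\,\psi$, and put $\xi_{\psi,d}(\mathfrak a)=0$ otherwise. By Artin reciprocity this is a ray class character of $\mathbb Q(\zeta)$ modulo $l^{O(1)}\mathrm{rad}(d\,\mathrm{rad}\,\psi)$.

It corresponds to the sum of $\psi|_{G_{\mathbb Q(\zeta)}}$ and the Kummer character of $d$. Complex conjugation fixes the first summand and negates the second. Also $l\nmid[\mathbb Q(\zeta):\mathbb Q]$. Hence $\xi_{\psi,d}$ is principal only if $\psi=0$ and $d$ is an $l$-th power.

*Case 1: no nonzero $a_{ij}$ joins two interval cells.* Choose $t>s$ occurring in a nonzero coefficient, and fix all the other coordinates. As a function of $\mathfrak p\in X_t$, the summand in (8) is a constant times $\xi_{\psi,d}(\mathfrak p)$, where
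$$\psi=\sum_{j\ne t}a_{tj}\chi_j,\qquad d=\prod_{j\ne t}p_j^{a_{jt}}.$$
This character is nonprincipal and involves only primes up to $z_1$. Lemma 5, with $a=1$ and $E=K_\psi(\zeta,d^{1/l})$, gives (8).

*Case 2: some nonzero $a_{ij}$ joins two interval cells.* We use the classical Hölder argument for bilinear character sums. Let $Y$ be the later of the two cells, with right endpoint $y$, and let $Y'$ be the earlier one. After fixing the other coordinates, the average in (8) is bounded by
$$\Sigma=\mathbb E_{\mathfrak q\in Y'}\big|\mathbb E_{\mathfrak p\in Y}\,\alpha(\mathfrak p)\xi_{\mathfrak q}(\mathfrak p)\big|,\qquad\xi_{\mathfrak q}=\xi_{a\chi_{\mathfrak q},\,(\mathrm{Nm}\,\mathfrak q)^b}.$$
Here $|\alpha|=1$, and $a,b\in\{0,\dots,l-1\}$ are not both zero.

Put $h=\lceil2l/\delta\rceil$. By Hölder's inequality and multiplicativity, there are $\gamma(\mathfrak q)$ of modulus one with
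$$\Sigma^h\le\mathbb E_{\mathfrak p_1,\dots,\mathfrak p_h}\big|\mathbb E_{\mathfrak q}\,\gamma(\mathfrak q)\xi_{\mathfrak q}(\mathfrak p_1\cdots\mathfrak p_h)\big|.$$
Each ideal arises as $\mathfrak p_1\cdots\mathfrak p_h$ at most $h!$ times. Apply Cauchy–Schwarz and extend the sum to all ideals of norm at most $y^h$. This gives
$$\Sigma^{2h}\le\frac{h!}{|Y|^h}\,\mathbb E_{\mathfrak q,\mathfrak q'}\Big|\sum_{\mathrm{Nm}\,\mathfrak a\le y^h}\xi_{\mathfrak q}(\mathfrak a)\overline{\xi_{\mathfrak q'}(\mathfrak a)}\Big|.$$
If $\mathrm{Nm}\,\mathfrak q\ne\mathrm{Nm}\,\mathfrak q'$, then $\xi_{\mathfrak q}\overline{\xi_{\mathfrak q'}}$ is nonprincipal, with modulus of norm $O(y^{2l-2})$. By (I) and (5),
$$\Sigma^{2h}\ll\lambda^{12h}\big(|Y'|^{-1}+y^{2l-2-h\delta}\big)\ll e^{-\lambda/3}.$$
This proves (8). ∎

Let $M_0$ be an $r\times(r-1)$ matrix over $\mathbb F_l$, and let $n$ be the dimension of its right kernel. Choose a matrix $U$ whose $n+1$ rows form a basis of the left kernel. Choose a matrix $V$ whose $n$ columns form a basis of the right kernel.

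The *type* of an index $t<r$ is the pair $(u_t,v_t)\in\mathbb F_l^{n+1}\times\mathbb F_l^n$, where $u_t$ is column $t$ of $U$ and $v_t$ is row $t$ of $V$. Call $M_0$ *generic* if each of the $l^{2n+1}$ possible types occurs at least $m$ times in each of $J_1$ and $J_2$. This does not depend on the bases.

**Lemma 9.** *The law of $n$ for $\bar M$ is within $O(1/L)$ of its law for a uniform $r\times(r-1)$ matrix. Moreover, $\bar M$ is generic with probability $1-O(1/L)$.*

*Proof.* By Lemma 8 we may assume that the corner is fixed and that the other entries are independent and uniform. The block below the corner and the block to its right both have rank $s$, except with probability $O(l^{2s-r})=O(l^{-L})$.

Given any $s$ linearly independent first columns, with the other columns uniform, the law of $n$ is the same. This proves the first assertion.

For a uniform matrix, the expected number of $j$-dimensional subspaces of the right kernel is $O(l^{j(r-1-j)-jr})=O(l^{-j^2})$. By the first assertion, we therefore have $l^{2n+1}\le L^{1/4}$ with probability $1-O(1/L)$.

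Condition on such a value of $n$, and on both blocks having rank $s$. Choose the bases $U$ and $V$ uniformly. No nonzero vector in either kernel is supported on the first $s$ coordinates. So the matrices $(u_t)_{s<t\le r}$ and $(v_t)_{s<t<r}$ have full rank.

Our conditional law is invariant under $\mathrm{GL}_{r-s}(\mathbb F_l)\times\mathrm{GL}_{r-1-s}(\mathbb F_l)$, acting on the rows and columns beyond $s$. This group is transitive on such pairs of full rank matrices, so the pair is uniform. The types of the indices $s<t<r$ are thus within $O(l^{n+s-r})$ of being independent and uniform.

Split each of $J_1$ and $J_2$ into $m$ parts of size at least $\sqrt L$. For independent uniform types, the probability that some part misses some type is at most $2mL^{1/4}\exp(-L^{1/4})=O(1/L)$. ∎

## 6. Proof of Theorem 1

We compare $M$ with a Haar-random $r\times(r-1)$ matrix $M^*$ over $R$.

### Reduction to a Schur complement

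For each $M_0$ as in §5, fix $S_1\in\mathrm{GL}_r(R)$ and $S_2\in\mathrm{GL}_{r-1}(R)$ with
$$S_1M_0S_2\equiv\begin{pmatrix}1_{r-1-n}&0\\0&0\end{pmatrix}\pmod\pi.$$
Take $U$ to be the last $n+1$ rows of $S_1$, and $V$ the last $n$ columns of $S_2$, both reduced modulo $\pi$. For $M'\equiv M_0\pmod\pi$ write
$$S_1M'S_2=\begin{pmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{pmatrix},\qquad Z(M')=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}.$$
Then $Z(M')\in\pi W$, where $W=\mathrm{Mat}_{(n+1)\times n}(R)$, and $\operatorname{coker}M'\cong\operatorname{coker}Z(M')$. Since $\pi$ divides $Q_{12}$ and $Q_{21}$, for $k\ge1$ we have
$$Z(M'+\pi^kB)\equiv Z(M')+\pi^kUBV\pmod{\pi^{k+1}}.\tag{9}$$
Given $M^*\bmod\pi$, the matrix $Z(M^*)$ is Haar distributed on $\pi W$.

### Equidistribution of $Z(M)$ modulo $\pi^m$

Let $M_0$ be generic, and let $\omega$ be a nontrivial additive character of $\pi W/\pi^mW$. Let $k$ be maximal such that $\omega$ is nontrivial on $\pi^kW$. Then $1\le k<m$. Matrices of rank one span $W/\pi W$. So there are a nonzero column $u$ and a nonzero row $v$ over $\mathbb F_l$ with $\omega(\pi^kuv)=\mathbf e(1)$.

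By genericity we may choose

- an index $i\in J_2$ of type $(u,0)$;
- an index $j\in J_1$ of type $(0,v)$;
- a set $I_0\subseteq J_1$ of $k$ indices of type $(0,0)$.

Put $I=I_0\cup\{i,j\}$. If $B$ is supported on $I\times I$, then $UBV=B_{ij}\,uv$.

Define $\Phi(M')=\omega(Z(M'))$ if $M'\equiv M_0\pmod\pi$, and $\Phi(M')=0$ otherwise. By (9), $\Phi$ depends only on $M'\bmod\pi^{k+1}$ and satisfies (6). Proposition 7 gives $|\mathbb E\,\Phi(M)|\le e^{-\sqrt\lambda}$. By Fourier inversion, for every $Z_0\in\pi W/\pi^mW$,
$$\left|\mathbb P\big(\bar M=M_0,\ Z(M)\equiv Z_0\big)-\frac{\mathbb P(\bar M=M_0)}{|\pi W/\pi^mW|}\right|\le e^{-\sqrt\lambda}.$$

Sum over the at most $l^{mr^2}=e^{O(L^5)}$ pairs $(M_0,Z_0)$ with $M_0$ generic, and use both parts of Lemma 9. We find that the laws of $(n,Z\bmod\pi^m)$ for $M$ and for $M^*$ are within $O(1/L)$. Hence
$$\text{the laws of }(\operatorname{coker}M)/\pi^m\text{ and }(\operatorname{coker}M^*)/\pi^m\text{ are within }O(1/L).\tag{10}$$

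### Removing the truncation

The expected number of surjections $\operatorname{coker}M^*\to R/\pi^m$ is at most $l^{m(r-1)}l^{-mr}=l^{-m}$. If $\pi^{m-1}\operatorname{coker}M^*\ne0$, there are at least $|(R/\pi^m)^\times|\gg l^m$ such surjections. So this event has probability $O(l^{-2m})=O(1/L)$.

For a finitely generated module $A$, the condition $\pi^{m-1}A=0$ can be read from $A/\pi^mA$. When it holds, $A=A/\pi^mA$. Thus (10) shows that the laws of $\operatorname{coker}M$ and $\operatorname{coker}M^*$ are within $O(1/L)$.

### The law of the Haar cokernel

Let $A$ be finite. There are $|\mathrm{Sur}_R(R^{r-1},A)|/|\mathrm{Aut}_R(A)|$ submodules of $R^{r-1}$ with quotient isomorphic to $A$, and each is free of rank $r-1$. The rows of $M^*$ lie in a given one with probability $|A|^{-r}$. They then generate it with probability $\prod_{i=2}^r(1-l^{-i})$. Therefore
$$\mu_r(A):=\mathbb P(\operatorname{coker}M^*\cong A)=\frac{|\mathrm{Sur}_R(R^{r-1},A)|}{|A|^{r-1}}\cdot\frac{\prod_{i=2}^r(1-l^{-i})}{|A|\,|\mathrm{Aut}_R(A)|}.$$
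So $\mu_r\to\mu$ pointwise, and $\mu_r\le(1+O(l^{-r}))\mu$ uniformly in $A$. The cokernel is almost surely finite, so $\mu_r$ has total mass one. Fatou's lemma and the last inequality show that $\mu$ has total mass one. The same inequality then shows that $\mu_r$ is within $O(l^{-r})$ of $\mu$.

Since $r\ge9L$, the law of $\operatorname{coker}M$ is within $O(1/L)$ of $\mu$ on every good box. By Proposition 3, this is the law of $\pi C_{K_\chi}$ on the box. Lemma 4 completes the proof of Theorem 1. ∎

### Proof of Corollary 2

We have $\mathrm{rk}_1\operatorname{coker}M^*=n$ and $\pi\operatorname{coker}M^*\cong\operatorname{coker}(Z(M^*)/\pi)$. Given $n$, the matrix $Z(M^*)/\pi$ is Haar-random of size $(n+1)\times n$. Iterating, the ranks $\mathrm{rk}_1,\mathrm{rk}_2,\dots$ form a Markov chain under $\mu_r$, with transition probabilities $P(j\mid n)$. Letting $r\to\infty$ gives the same statement under $\mu$.

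Now $\mathrm{rk}_kC_K=\mathrm{rk}_{k-1}(\pi C_K)$ and $\#\mathcal F(N)\asymp N$. The corollary follows by applying Theorem 1 to the two events being counted. ∎
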